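\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Nonlinear Brascamp--Lieb inequalities]{Nonlinear Brascamp--Lieb inequalities for Lipschitz and $C^1$ maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brascamp--Lieb inequalities, entropy, stochastic localisation}

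\begin{abstract}
We prove that the Brascamp--Lieb inequality survives, with almost the same constant, when its linear maps are perturbed by maps of small Lipschitz norm, provided that no two nested critical subspaces differ in dimension by one. This covers all simple data in dimension at least two, and all data in which no subfamily of the exponents sums to $1$. For these data it lowers the regularity in the sharp nonlinear inequality of Bennett--Bez--Buschenhenke--Cowling--Flock to $C^1$. For arbitrary data we obtain the sharp inequality under an explicit Dini condition.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the amount of smoothness needed in the nonlinear Brascamp--Lieb inequality. We replace induction-on-scales by a localisation process whose errors telescope, so that they need not decay from one scale to the next.

A \emph{datum} $(\bL,\bp)$ consists of linear surjections $L_j:\R^d\to\R^{d_j}$ and exponents $p_j\in(0,1]$, $1\le j\le m$. Given maps $\bB=(B_j)$ close to $\bL$ on a set $U\subseteq\R^d$, we study the inequality
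\begin{equation}\label{nbl}
\int_U\prod_{j=1}^m f_j(B_j(x))^{p_j}\dd x\le C\prod_{j=1}^m\Big(\int_{\R^{d_j}}f_j\Big)^{p_j}
\end{equation}
for nonnegative integrable Borel functions $f_j$. The best constant when $\bB=\bL$ and $U=\R^d$ is denoted by $\BL(\bL,\bp)$. Two data are \emph{equivalent} if they differ by linear changes of variables in $\R^d$ and the $\R^{d_j}$.

We use the following parts of the linear theory. By Bennett, Carbery, Christ and Tao \cite{BCCT}, $\BL(\bL,\bp)$ is finite if and only if
\begin{equation}\label{dim}
\dim V\le\sum_{j}p_j\dim L_jV
\end{equation}
for every subspace $V$, with equality for $V=\R^d$. We call $V$ \emph{critical} if equality holds in \eqref{dim}. A datum with finite constant is \emph{simple} if its only critical subspaces are $\{0\}$ and $\R^d$. A datum is \emph{geometric} if $L_jL_j^*=I$ for each $j$ and $\sum_jp_jL_j^*L_j=I$. Geometric data have constant $1$, and every simple datum is equivalent to a geometric one \cite{BCCT}. Finally, if $\BL(\bL,\bp)$ is finite then $\BL(\cdot,\bp)$ is finite and continuous near $\bL$ \cite{BBFL,BBCF}.

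Following work on the Loomis--Whitney case in \cite{BCW,BHT}, Bennett and Bez \cite{BB} proved \eqref{nbl} near a point $x_0$ for $C^{1,\beta}$ submersions whose derivatives at $x_0$ give a datum in
\[
\mathcal{C}=\Big\{(\bL,\bp):\bigoplus_{j=1}^m\ker L_j=\R^d,\ p_1=\cdots=p_m=\tfrac1{m-1}\Big\}.
\]
They also noted that certain logarithmic moduli of continuity suffice. The restriction to $\mathcal{C}$ was removed by Bennett, Bez, Buschenhenke, Cowling and Flock.

\begin{theorem}[\cite{BBBCF}]\label{t:known}
Let $\BL(\bL,\bp)<\infty$ and $\varepsilon>0$. If $\bB$ is $C^2$ near $x_0$ and $\mathrm{d}\bB(x_0)=\bL$, then \eqref{nbl} holds on a neighbourhood $U$ of $x_0$ with $C=(1+\varepsilon)\BL(\bL,\bp)$.
\end{theorem}

The case of simple data had been treated in \cite{BBBF}, where it is observed that $C^{1,\beta}$ regularity is enough for such an argument. These proofs lose a factor at each scale, and need a quantitative modulus of continuity for $\mathrm{d}\bB$ to make the product of the losses converge. For Lipschitz perturbations, induction-on-scales loses a small power of the ratio of the scales; see \cite{Guth}. Lossless results at lower regularity have been confined to data of Loomis--Whitney type. In particular, Carbery, H\"anninen and Valdimarsson \cite{CHV} proved the sharp nonlinear Loomis--Whitney inequality for $C^1$ maps; see also \cite{KS}. (Over non-archimedean fields there is a $C^1$ theorem for general data \cite{J}.)

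We introduce the class
\[
\mathcal{G}=\left\{(\bL,\bp):\begin{array}{l}\BL(\bL,\bp)<\infty,\text{ and there are no critical}\\ \text{subspaces $V\subset V'$ with }\dim V'=\dim V+1\end{array}\right\}.
\]
Our main result is global and requires no continuity of derivatives. We regard $\bB-\bL$ as a map into $\prod_j\R^{d_j}$.

\begin{theorem}\label{t:main}
Let $(\bL,\bp)\in\mathcal{G}\cup\mathcal{C}$ and $\varepsilon>0$. There exists $\delta>0$ such that whenever $B_j:\R^d\to\R^{d_j}$ satisfy $\Lip(\bB-\bL)\le\delta$,
\[
\int_{\R^d}\prod_{j=1}^m f_j(B_j(x))^{p_j}\dd x\le(1+\varepsilon)\BL(\bL,\bp)\prod_{j=1}^m\Big(\int_{\R^{d_j}}f_j\Big)^{p_j}
\]
for all nonnegative integrable Borel functions $f_j$.
\end{theorem}

A Lipschitz map on a closed ball extends to $\R^d$ with the same constant, by composition with the nearest-point projection. This gives the following.

\begin{corollary}\label{c:C1}
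For $(\bL,\bp)\in\mathcal{G}\cup\mathcal{C}$, Theorem \ref{t:known} holds with $C^1$ in place of $C^2$.
\end{corollary}

For the remaining data we need a mild modulus of continuity. Let $\ell\le d$ be the largest integer for which there is a chain $\{0\}=V_0\subsetneq\cdots\subsetneq V_\ell=\R^d$ of critical subspaces.

\begin{theorem}\label{t:dini}
For every datum with $\BL(\bL,\bp)<\infty$, Theorem \ref{t:known} holds for $C^1$ maps such that $|\mathrm{d}\bB(x)-\mathrm{d}\bB(y)|\le\omega(|x-y|)$, where $\omega$ is nondecreasing and
\[
\int_0^1\omega(t)^{2/\ell}\,\frac{\mathrm{d}t}{t}<\infty.
\]
\end{theorem}

For example, $\omega(t)=(\log(e/t))^{-\alpha}$ is admissible for all data if $\alpha>d/2$.

Some remarks on the scope of Theorem \ref{t:main} are in order. The class $\mathcal{G}$ contains every simple datum with $d\ge2$. Also, if $V\subset V'$ are critical and differ in dimension by one, then
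\[
\sum_jp_j(\dim L_jV'-\dim L_jV)=1,
\]
and each bracket is $0$ or $1$. Hence, \emph{if no subfamily of $p_1,\dots,p_m$ sums to $1$, then Theorem \ref{t:main} applies to every $\bL$ with finite constant}. Unless all $d_j=d$, this excludes only a null set of exponents in the hyperplane $\sum_jp_jd_j=d$. Examples are the sharp Young inequality on $\R^n$ with $0<p_j<1$, and all data with equal exponents $p$ such that $1/p\notin\mathbb{N}$.

Both the constant and the regularity in Theorem \ref{t:main} are optimal. For the first, take $\bB=\bL$. For the second, a perturbation of arbitrarily small $C^{0,\alpha}$ norm, $\alpha<1$, can make $B_1$ constant on a ball, and then \eqref{nbl} fails for every $C$.

The substance of Theorem \ref{t:main} is the case $\mathcal{G}$. The case $\mathcal{C}$ is included in order to cover the setting of \cite{BB}, and its short proof is an entropic form of an idea from \cite{BCW,CHV}. It is natural to expect Theorem \ref{t:main} to hold for every datum with finite constant. We have neither proved nor disproved this; outside $\mathcal{G}\cup\mathcal{C}$ our result is Theorem \ref{t:dini}.

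\subsection*{Organisation of the paper}
Section \ref{s:entropy} sets up the entropy framework, and Section \ref{s:outline} describes the argument informally. Sections \ref{s:reduction} and \ref{s:proof} prove Theorem \ref{t:main} for $\mathcal{G}$. The case $\mathcal{C}$ and Theorem \ref{t:dini} are treated in Section \ref{s:rest}, and Section \ref{s:app} gives two applications.

\section{Entropy, splittings and the class $\mathcal{G}$}\label{s:entropy}

It suffices to prove our theorems for smooth $\bB$, with bounds independent of higher derivatives. Indeed, mollification preserves Lipschitz bounds and moduli of continuity. Fatou's lemma then gives \eqref{nbl} for lower semicontinuous $f_j$, and the Vitali--Carath\'eodory theorem gives it in general.

In this section $\Omega$ is a closed ball, the $B_j$ are smooth submersions near $\Omega$, and $\BL(\mathrm{d}\bB(x),\bp)\le A$ on $\Omega$. A \emph{state} is a probability measure $\nu$ on $\Omega$ with bounded density. Its image $\nu_j$ under $B_j$ also has bounded density. Writing $h$ for differential entropy, put
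\[
\F(\nu)=h(\nu)-\sum_jp_jh(\nu_j),\qquad \F^*=\sup_\nu\F(\nu).
\]
Let $\F^*(s)$ be the supremum over states whose support has diameter at most $s$.

We use the duality of Carlen and Cordero-Erausquin \cite{CC}. First, \eqref{nbl} holds on $\Omega$ with $C=e^{\F^*}$. To see this for bounded $f_j$, take $\nu$ proportional to the integrand and use $h(\nu_j)+\int\log f_j\dd\nu_j\le\log\int f_j$. Conversely, \eqref{nbl} implies that $\F(\nu)\le\log C$ for states supported in $U$. For this, take $f_j$ to be the density of $\nu_j$ and apply Jensen's inequality.

A \emph{splitting} of $\nu$ is a finite convex combination $\nu=\sum_i\alpha_i\nu^i$ of states. With $D$ denoting relative entropy, its \emph{gain} is
\begin{equation}\label{gain}
\sum_i\alpha_i\F(\nu^i)-\F(\nu)=\sum_i\alpha_i\Big(\sum_jp_jD(\nu^i_j\|\nu_j)-D(\nu^i\|\nu)\Big).
\end{equation}
Since $D(\nu^i\|\nu)\le\log(1/\alpha_i)$, the gain is at least $-\sum_i\alpha_i\log(1/\alpha_i)$. We write $\bar x$ for the mean of $\nu$, and $\Var\nu=\int|x-\bar x|^2\dd\nu$.

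\begin{lemma}\label{l:base}
We have $\lim_{s\to0}\F^*(s)\le\log A$ and
\begin{equation}\label{cubes}
\F(\nu)\le\F^*(s)+C_d(v^{1/2}+v),\qquad\text{where } v=s^{-2}\Var\nu.
\end{equation}
In particular $\F^*<\infty$, and $\F(\nu)\le\log A+o(1)$ as $\Var\nu\to0$.
\end{lemma}

\begin{proof}
The first claim follows from Theorem \ref{t:known} and the compactness of $\Omega$. Now split $\nu$ along a grid of cubes of diameter $s$, labelled by $n\in\mathbb{Z}^d$, with cube $0$ centred at $\bar x$. Then $\sum\alpha_n|n|^2\le4dv$. For $t\ge1$, Gibbs' inequality gives
\[
\sum_n\alpha_n\log(1/\alpha_n)\le4dtv+\log\sum_ne^{-t|n|^2}\le4dtv+C_de^{-t}.
\]
Take $t=\max(1,v^{-1/2})$.
\end{proof}

This qualitative base case is our only use of Theorem \ref{t:known}.

From now on $\|\cdot\|$ is the norm of $L^2(\nu)$, $|\cdot|$ is the euclidean or Hilbert--Schmidt norm, and $E_j$ is conditional expectation under $\nu$ given $B_j$. Let $\Xi=(\Xi_1,\dots,\Xi_d)$ have mean zero, and let $\tau>0$ satisfy $\sqrt{d\tau}\,\|\Xi\|_\infty\le\frac12$. The \emph{soft splitting} along $\Xi$ consists of the $2d$ states $(1\pm\sqrt{d\tau}\,\Xi_a)\nu$, with equal weights. Taylor expansion in \eqref{gain} shows that its gain is
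\begin{equation}\label{soft}
\tfrac\tau2\rho(\Xi)+O(\tau^2\|\Xi\|_\infty^4),\qquad\text{where }\rho(\Xi)=\sum_jp_j\|E_j\Xi\|^2-\|\Xi\|^2.
\end{equation}
If $Y$ is vector-valued with mean zero under $\nu$, its covariance in the new state is
\begin{equation}\label{cov}
\int Y^{\otimes2}\dd\nu\pm\sqrt{d\tau}\int\Xi_aY^{\otimes2}\dd\nu-d\tau\Big(\int\Xi_aY\dd\nu\Big)^{\otimes2}.
\end{equation}
Iterating soft splittings along affine functions is a discrete form of Eldan's stochastic localisation \cite{Eldan}; see also \cite{CE}. A related process was used by Lehec \cite{Lehec} to prove the linear geometric inequality.

The class $\mathcal{G}$ enters for the following reason. Two nested critical subspaces which differ in dimension by one give a subquotient on which the inequality is H\"older's inequality on the line, and this has extremisers of arbitrary shape. For geometric data without such subquotients, all extremisers are gaussian \cite{V}. Lemma \ref{l:alg}(i) below is an infinitesimal form of this rigidity.

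\section{An outline of the proof of Theorem \ref{t:main}}\label{s:outline}

This section is only a guide. We start from a state which nearly maximises $\F$, and split it repeatedly until Lemma \ref{l:base} applies. There is no bound on the number of scales involved, so we must show that the total loss is small regardless.

Let $\Gamma$ be the covariance of the current state, normalised by the current scale. We show that the loss at a soft splitting is a small multiple of the expected increase in two quantities: $\tr\Gamma$, and the normalised variance of $(\bB-\bL)/\delta$. While $\Gamma$ is bounded, both are bounded, and so the losses telescope.

It remains to keep $\Gamma$ bounded with good probability. Its fluctuations are driven by the third moments of the state. For geometric data in $\mathcal{G}$, it cannot fluctuate without also moving away from the matrices which commute with every $L_j^*L_j$. Once that happens $\F$ is definitely below its supremum, and this is unlikely because we began at a near-maximiser.

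This reasoning needs moment bounds, since a distant piece of tiny mass can alter $\Gamma$ while hardly altering $\F$. We therefore cut off the tail whenever it becomes too heavy. Usually the cut has positive gain, which pays for the disturbance to $\Gamma$. A martingale estimate shows that the other cuts cost little in total.

\section{Preparation and reduction to the geometric case}\label{s:reduction}

For a geometric datum the maps $P_j=L_j^*L_j$ are orthogonal projections, and $\sum_jp_jP_j=I$.

\begin{proposition}\label{p:geom}
Let $(\bL,\bp)$ be geometric, and suppose that the $P_j$ have no common eigenvector. For every sufficiently small $\kappa>0$ there is $\delta>0$ such that $\F^*\le3\kappa$ for every ball $\Omega$ and every smooth $\bB$ with $\Lip(\bB-\bL)\le\delta$.
\end{proposition}

\subsection*{Deduction of Theorem \ref{t:main} for $\mathcal{G}$ from Proposition \ref{p:geom}}
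Choose a maximal chain $(V_i)$ of critical subspaces. The induced maps $V_i/V_{i-1}\to L_jV_i/L_jV_{i-1}$ satisfy \eqref{dim}, with equality exactly for the two trivial subspaces. They therefore form a simple datum, of dimension at least two, which we may put in geometric form.

After choosing complements, each $L_j$ is block upper triangular with these diagonal blocks. Dilating the $i$th block by $t^i$, in the source and in every target, produces equivalent data $\bL^t$ which converge as $t\to0$ to the block diagonal datum $\bL^0$. This datum is geometric. Its projections have no common eigenvector, since a nonzero block component of one would span a critical line in that block.

Fix $\kappa$, and let $\delta$ be given by Proposition \ref{p:geom} for $\bL^0$. Choose $t$ with $|\bL^t-\bL^0|\le\delta/2$ and $\BL(\bL^t,\bp)\ge e^{-\kappa}$. If $\Lip(\bB-\bL^t)\le\delta/2$, then \eqref{nbl} holds on every ball, and so on $\R^d$, with $C=e^{3\kappa}\le e^{4\kappa}\BL(\bL^t,\bp)$. Take $e^{4\kappa}\le1+\varepsilon$ and undo the changes of variables. \qed

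\medskip
For a symmetric matrix $M$ put
\[
q(M)=\sum_jp_j|(I-P_j)MP_j|^2.
\]
This nonnegative quadratic form vanishes exactly when $M$ commutes with every $P_j$. The eigenvector hypothesis will be used only through the next lemma.

\begin{lemma}\label{l:alg}
For a datum as in Proposition \ref{p:geom} there are $c,\eta\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] If $(T_{abc})$ is a symmetric $3$-tensor and $T_a$ is the matrix $(T_{abc})_{b,c}$, then $\sum_aq(T_a)\ge c\sum_a|T_a|^2$.
\item[(ii)] For every $v\ne0$, the sum of the $p_j$ for which $|L_jv|\ge\eta|v|$ is at least $1+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By compactness it suffices to show that $T=0$ if every $q(T_a)=0$. In that case each $P_j$ can be moved between any two arguments of the trilinear form $T$. Hence
\[
T(P_jP_kx,y,z)=T(x,P_jy,P_kz)=T(P_kP_jx,y,z).
\]
The subspace $K=\{x:T(x,\cdot,\cdot)=0\}$ is thus invariant under the $P_j$ and contains the ranges of their commutators. So the $P_j$ preserve $K^\perp$ and commute there. As they have no common eigenvector, $K^\perp=\{0\}$.

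(ii) For a unit vector $v$ we have $\sum_jp_j|P_jv|^2=1$, and $0<|P_jv|<1$ for some $j$. Thus $\sum_{j:L_jv\ne0}p_j>1$. Now use the compactness of the sphere.
\end{proof}

\section{Proof of Proposition \ref{p:geom}: Localisation}\label{s:proof}

Let $\phi=\bB-\bL$, so that $\Lip\phi\le\delta$. To a state $\nu$ and a scale $r>0$ we attach
\[
Z=\frac{x-\bar x}{r},\qquad\Phi=\frac{\phi-\int\phi\dd\nu}{r},\qquad\Gamma=\int Z^{\otimes2}\dd\nu.
\]
Observe that $L_jZ+\Phi_j$ is a function of $B_j$, and that
\begin{equation}\label{Phi}
\|\Phi\|\le\delta\|Z\|,\qquad|\Phi|\le\delta(|Z|+\|Z\|).
\end{equation}
Using the functional calculus, define
\[
G=\max(\Gamma,I)^{1/2},\qquad W=\min(\Gamma,I),\qquad\Xi=G^{-1}Z.
\]
Thus $\Xi$ has covariance $W$. Finally, let
\[
\sigma=\tr(W-W^2),\qquad\beta^2=\|\Phi\|^2-\sum_a\Big|\int\Xi_a\Phi\dd\nu\Big|^2.
\]
Both are nonnegative because $0\le W\le I$. The two estimates we need hold for all geometric data.

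\begin{lemma}\label{l:rate}
Let $\varepsilon>0$. If $\delta>0$ is sufficiently small, depending only on $\varepsilon$ and the datum, then whenever $\Gamma\le2I$,
\[
\rho(\Xi)\ge-\varepsilon(\sigma+\delta^{-2}\beta^2).
\]
\end{lemma}

\begin{lemma}\label{l:exit}
Given $\theta,A_0>0$, there is $c_*>0$, depending only on $\theta$, $A_0$ and the datum, with the following property. If $\delta\le c_*$, $\int|Z|^4\dd\nu\le A_0$ and $q(\Gamma)\ge\theta^2$, then $\F(\nu)\le\F^*-c_*$.
\end{lemma}

\subsection*{Deduction of Proposition \ref{p:geom} from Lemmas \ref{l:rate} and \ref{l:exit}}
Let $N=64/\eta$. The other parameters are chosen in the following order.
\begin{itemize}
\item $R_0$ is large and then $\theta\in(0,1)$ is small, both depending only on the datum.
\item $\kappa\le R_0^{-2}$ is small in terms of these.
\item $\delta\le\eta/4$ is so small that Lemma \ref{l:rate} holds with $\varepsilon=\kappa^2$, that Lemma \ref{l:exit} applies with the $A_0$ found in Step I, and that $\BL(\mathrm{d}\bB(x),\bp)\le e^\kappa$ everywhere.
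\item Given $\bB$ and $\Omega$, Lemma \ref{l:base} provides $r_*>0$ such that $\F(\nu)\le2\kappa$ whenever $\Var\nu\le16dr_*^2$.
\item $\nu_0$ is a state with $\F(\nu_0)\ge\F^*-\kappa^2$, and $r_0>r_*$ is so large that $|Z|\le1$ and $q(\Gamma)<\theta^2$ for $(\nu_0,r_0)$.
\item Last, $\tau\to0$.
\end{itemize}
Constants $C,c>0$ depend only on the datum and, once it has been fixed, on $R_0$. The symbols $O(\cdot)$ and $o(1)$ refer to $\tau\to0$ and may depend on all the other parameters.

\medskip\noindent\textbf{Step I: The process}

Write
\[
\psi(s)=\nu(|Z|>s),\qquad g(s)=(R_0/s)^Ne^{-\kappa s^2}.
\]
Starting at $(\nu_0,r_0)$, we construct a random sequence of pairs. At $(\nu,r)$ we apply the first of the following rules that is applicable.
\begin{enumerate}
\item If $r\le r_*$, stop.
\item If $q(\Gamma)\ge\theta^2$, stop.
\item If $\Gamma$ has an eigenvalue which is at least $2$, stop.
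\item (\emph{Hard step.}) If $\psi(R)>g(R)$ for some $R\in2^{\mathbb{Z}}$, choose such an $R$, called the \emph{level}. Put $\mathcal{O}=\{|Z|>R/4\}$ and $u=\nu(\mathcal{O})$. With probability $u$, condition $\nu$ on $\mathcal{O}$ and stop; we call the resulting state \emph{discarded}. Otherwise condition $\nu$ on the complement of $\mathcal{O}$ and continue. The scale is unchanged.
\item (\emph{Soft step.}) Pass to a uniformly random member of the soft splitting along $\Xi$, and replace $r^2$ by $(1-\tau)r^2$.
\end{enumerate}
Soft steps are well defined for small $\tau$, since $|\Xi|\le\diam\Omega/r_*$. There are $O(1/\tau)$ of them. Every level exceeds $R_0/2$, because $g\ge1$ on $(0,R_0/2]$. In particular the first step is soft. At a hard step, Chebyshev's inequality gives
\begin{equation}\label{u}
g(R)<u\le32d/R^2.
\end{equation}

If the process continues after a hard step of level $R$ and scale $r$, all later states are carried by a ball of diameter $Rr/2$. So a later hard step, of level $R'$ and scale $r'$, satisfies
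\begin{equation}\label{spacing}
R'r'<Rr/2.
\end{equation}
In a run of consecutive hard steps the levels therefore decrease strictly. It follows that the process has bounded length. By \eqref{u}, the sum of the $u$ over such a run is at most $\frac12$ if $R_0$ is large.

We claim that every state which is not discarded satisfies
\begin{equation}\label{tail}
\tr\Gamma\le16d\qquad\text{and}\qquad\psi(s)\le4g(s/4)\quad\text{for all }s>0.
\end{equation}
This is clear for the initial state. Otherwise let $(\nu^\circ,r^\circ)$ be the most recent pair at which a soft step was taken. Then $\nu\le4\nu^\circ$ and $r\ge r^\circ/\sqrt2$. As $\Gamma^\circ\le2I$, this gives the trace bound, and also $|\bar x-\bar x^\circ|\le\sqrt{8d}\,r^\circ$. The tail bound is trivial for $s\le2R_0$. For larger $s$ we have $\psi(s)\le4\psi^\circ(s/2)\le4g(s/4)$, because rule (4) did not apply to $\nu^\circ$.

Integrating \eqref{tail} gives
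\begin{equation}\label{moments}
\int|Z|^4\dd\nu\le A_0,\qquad\int e^{\kappa|Z|^2/16}\dd\nu\le A_0,
\end{equation}
where $A_0$ depends only on $R_0$ and $N$.

\medskip\noindent\textbf{Step II: The gain from the hard steps}

At a hard step put $\lambda=\int_{\mathcal{O}}|Z|^2\dd\nu$, so that $\lambda\ge u$. Let $\E$ denote expectation over the process, and set
\[
\Lambda=\E\sum_{\text{hard}}\lambda.
\]
We shall prove that
\begin{equation}\label{hard}
\E\sum_{\text{hard}}\text{gain}\ \ge\ c\kappa\Lambda-C\kappa^2(1+\Lambda).
\end{equation}

Consider one hard step, and let $u'=\psi(\eta R/32)\ge u$. The event
\[
\mathcal{O}_j=\{|L_jZ+\Phi_j|>\eta R/8\}
\]
depends only on $B_j$. For large $R_0$ we have $\|Z\|\le\sqrt{2d}\le\eta R/32$, so \eqref{Phi} gives $\nu(\mathcal{O}_j)\le u'$. On $\mathcal{O}$ we have $|\Phi|\le2\delta|Z|\le\eta|Z|/2$, and hence $\sum_jp_j1_{\mathcal{O}_j}\ge1+\eta$ there, by Lemma \ref{l:alg}(ii).

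Let $\nu^{\mathcal{O}}$ be the discarded state. Gibbs' inequality, tested on $\log(1/u')1_{\mathcal{O}_j}$, gives
\[
D(\nu^{\mathcal{O}}_j\|\nu_j)\ge\nu^{\mathcal{O}}(\mathcal{O}_j)\log(1/u')-\log2.
\]
By \eqref{gain} the gain is therefore at least
\[
(1+\eta)u\log(1/u')-u\log2\sum_jp_j-u\log(e/u).
\]
If $u'\le u^{1-\eta/8}$ and $R_0$ is large, then by \eqref{u} this is at least $\frac\eta2u\log(1/u)$.

Call the step \emph{bad} if $u'>u^{1-\eta/8}$. By \eqref{u} and \eqref{tail},
\[
u'\le4g(\eta R/128)\le4(128/\eta)^Ne^{\kappa R^2}u.
\]
Since $u\le128d/R_0^2$, we can now fix $R_0$ so large that every bad step has $R>\kappa^{-1/2}$. At a bad step the gain is still at least $-u\log(e/u)$. Moreover $u\le CR^{-N}$ by \eqref{tail}, so
\[
u\log(e/u)\le Cu^{1-\eta/8}u^{\eta/16}\le Cu'R^{-4}.
\]
Next, \eqref{moments} and Jensen's inequality for $\nu^{\mathcal{O}}$ give $\kappa\lambda\le16u\log(A_0/u)\le Cu\log(1/u)$. Thus every hard step has
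\begin{equation}\label{onehard}
\text{gain}\ \ge\ c\kappa\lambda-Cu'R^{-4}1_{\text{bad}}.
\end{equation}

To sum the last term, sample a point $X$ from the final state. Given the history up to step $i$, the law of $X$ is the $i$th state. So the means $\bar x_i$, followed by $X$, form a martingale. Suppose that step $i$ is bad, and condition on the history so far, writing $\E_i$ and $\mathbb{P}_i$ accordingly. Decompose
\[
X-\bar x_i=M+M',
\]
where $M$ is the sum of the subsequent increments of the mean at soft steps.

A soft step at scale $r_l$ moves the mean by at most $\sqrt{2d\tau}\,r_l$. These scales form a geometric sequence with $\sum\tau r_l^2\le r_i^2$. By the Azuma--Hoeffding inequality,
\[
\mathbb{P}_i(|M|>\eta Rr_i/64)\le2de^{-cR^2}\le g(R)/2\le u'/2,
\]
where we used that $R>\kappa^{-1/2}$ and that $\kappa$ is small. Chebyshev's inequality now gives $u'\le Cr_i^{-2}\E_i|M'|^2$.

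At a hard step the increment of the mean has second moment
\[
\frac{r^2}{u(1-u)}\Big|\int_{\mathcal{O}}Z\dd\nu\Big|^2\le2r^2\lambda,
\]
and $u\Var\nu^{\mathcal{O}}\le r^2\lambda$. A final state which is not discarded has variance at most $16dr^2$. Define $\zeta_l=\lambda$ if step $l$ is hard, $\zeta_l=1$ if state $l$ is final and not discarded, and $\zeta_l=0$ otherwise. By the orthogonality of martingale increments,
\[
u'\le C\,\E_i\sum_{l\ge i}(r_l/r_i)^2\zeta_l.
\]
By \eqref{spacing}, the scale at least halves between hard steps of the same level. For fixed $l$ and $R$, the sum of $(r_l/r_i)^2$ over hard steps $i\le l$ of level $R$ is therefore at most $4/3$. Hence
\[
\E\sum_{\text{bad}}u'R^{-4}\le C\Big(\sum_{R\in2^{\mathbb{Z}},\,R>\kappa^{-1/2}}R^{-4}\Big)\E\sum_l\zeta_l\le C\kappa^2(1+\Lambda).
\]
Together with \eqref{onehard}, this proves \eqref{hard}.

\medskip\noindent\textbf{Step III: The evolution of the covariance}

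In this step only, we assign to a discarded state the values of $\Gamma$ and $\|\Phi\|^2$ of its predecessor. If a hard step does not discard, the new covariance is
\[
\frac1{1-u}\Big(\Gamma-\int_{\mathcal{O}}Z^{\otimes2}\dd\nu\Big)-\frac1{(1-u)^2}\Big(\int_{\mathcal{O}}Z\dd\nu\Big)^{\otimes2}.
\]
So a hard step changes $\Gamma$ by at most $C\lambda$. In the same way, since $|\Phi|\le2\delta|Z|$ on $\mathcal{O}$, it changes $\|\Phi\|^2$ by at most $C\delta^2\lambda$.

At a soft step, \eqref{cov} and the identity $\Gamma-\Gamma G^{-2}\Gamma=W-W^2$ show that the mean increments of $\Gamma$ and $\|\Phi\|^2$ are exactly
\begin{equation}\label{drift}
\frac{\tau}{1-\tau}(W-W^2)\qquad\text{and}\qquad\frac{\tau}{1-\tau}\beta^2.
\end{equation}
By \eqref{Phi} and \eqref{tail}, $\tr\Gamma+\delta^{-2}\|\Phi\|^2$ always lies in $[0,32d]$. Summing its increments, we obtain
\begin{equation}\label{telescope}
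\E\sum_{\text{soft}}\tau(\sigma+\delta^{-2}\beta^2)\le C(1+\Lambda).
\end{equation}

By \eqref{cov} again, a soft step changes $\Gamma$ by $\pm\sqrt{d\tau}\,S_a+O(\tau)$, where $S_a=\int\Xi_aZ^{\otimes2}\dd\nu$. Apply Lemma \ref{l:alg}(i) to the tensor $\int Z^{\otimes3}\dd\nu$. Since $I\le G^2\le2I$, it yields $\sum_aq(S_a)\ge c\sum_a|S_a|^2$. At a soft step we also have $q(\Gamma)<\theta^2$ and $|W-W^2|\le\sigma$. The mean increment of $q(\Gamma)$ is therefore at least
\[
c\tau\sum_a|S_a|^2-C\theta\tau\sigma-O(\tau^{3/2}).
\]
On the other hand $q(\Gamma)<\theta^2$ before the last step, so its final expectation is at most $\theta^2+C\Lambda+o(1)$. Using \eqref{telescope}, we conclude that
\begin{equation}\label{qv}
\E\sum_{\text{soft}}\tau\sum_a|S_a|^2\le C(\theta+\Lambda)+o(1).
\end{equation}

Now consider $J(\Gamma)=|(\Gamma-I)_+|^2$, the squared distance from $\Gamma$ to $\{M:M\le I\}$. The nearest point of that set is $W$, so
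\[
J(\Gamma+H)\le|\Gamma+H-W|^2=J(\Gamma)+2\tr\big((\Gamma-I)_+H\big)+|H|^2.
\]
As $(\Gamma-I)_+(W-W^2)=0$, \eqref{drift} shows that the mean increment of $J$ at a soft step is at most $\tau\sum_a|S_a|^2+O(\tau^{3/2})$. A hard step changes $J$ by at most $C\lambda$. Initially $J=0$, while $J\ge1$ if we stop by rule (3). By \eqref{qv}, that event has probability at most $C(\theta+\Lambda)+o(1)$. The probability of ending at a discarded state is $\E\sum_{\text{hard}}u\le\Lambda$.

None of these constants depends on $\theta$ or $\kappa$. We fix $\theta$ so that $C\theta\le\frac14$. If $\pi_1$ and $\pi_2$ are the probabilities of stopping by rules (1) and (2), then
\begin{equation}\label{prob}
\pi_1+\pi_2\ge\tfrac34-C\Lambda-o(1).
\end{equation}

\medskip\noindent\textbf{Step IV: The conclusion}

By \eqref{soft}, Lemma \ref{l:rate} and \eqref{telescope}, the expected total gain from soft steps is at least $-C\kappa^2(1+\Lambda)-o(1)$. Add \eqref{hard}, and recall the choice of $\nu_0$. For small $\kappa$, and then small $\tau$, the final state satisfies
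\[
\E\,\F(\nu_{\mathrm{final}})\ge\F^*+c\kappa\Lambda-C\kappa^2.
\]
In the other direction, the choice of $r_*$, \eqref{tail}, \eqref{moments} and Lemma \ref{l:exit} give
\[
\E\,\F(\nu_{\mathrm{final}})\le\F^*-\pi_1(\F^*-2\kappa)-c_*\pi_2.
\]
Since $\F^*$ is finite,
\[
\pi_1(\F^*-2\kappa)+c_*\pi_2+c\kappa\Lambda\le C\kappa^2.
\]
We may assume that $\F^*>2\kappa$. Then $\Lambda\le C\kappa$ and $\pi_2\le C\kappa^2/c_*$, where $c_*$ does not depend on $\kappa$. So \eqref{prob} gives $\pi_1\ge\frac12$ for small $\kappa$, and hence $\F^*\le2\kappa+C\kappa^2\le3\kappa$. \qed

\subsection*{Proof of Lemma \ref{l:rate}}
Suppose that the lemma fails. Then there is a sequence of maps, states and scales with $\delta\to0$, $\Gamma\le2I$ and
\begin{equation}\label{contra}
\rho(\Xi)<-\varepsilon(\sigma+\delta^{-2}\beta^2).
\end{equation}
In this proof $o(\cdot)$ and $O(\cdot)$ refer to this sequence. Note that $\beta\le\|\Phi\|\to0$.

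Let $e_a$ be orthonormal eigenvectors of $\Gamma$, with eigenvalues $\gamma_a>0$, and put $w_a=\min(\gamma_a,1)$. The functions $\xi_a=\gamma_a^{-1/2}\langle Z,e_a\rangle$ are orthonormal in $L^2(\nu)$, and $\Xi=\sum_aw_a^{1/2}\xi_ae_a$. Passing to a subsequence, we assume that the $e_a$ and $\gamma_a$ converge. Limits are marked with $\infty$.

Let $M_j=G_\infty L_j^*(L_jG_\infty^2L_j^*)^{-1}$. Then $Q_j=M_jL_jG_\infty$ is the orthogonal projection onto $G_\infty\ran P_j$. We have
\begin{equation}\label{QP}
|Q_je|\le|P_je|\qquad\text{whenever }G_\infty e=e,
\end{equation}
because $\langle G_\infty v,e\rangle=\langle v,P_je\rangle\le|G_\infty v||P_je|$ for $v\in\ran P_j$. The function $U_j=M_j(L_jZ+\Phi_j)$ depends only on $B_j$, and $\|U_j-Q_j\Xi\|\to0$.

\smallskip
\emph{The limit $W_\infty$ is a projection.} By the last observation and \eqref{QP},
\[
\liminf\|E_j\Xi\|^2\ge\tr(Q_jW_\infty)=d_j-\sum_a(1-w_a^\infty)|Q_je_a^\infty|^2\ge\tr(P_jW_\infty).
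\]
Summing with weights $p_j$ gives $\liminf\rho(\Xi)\ge0$. So $\sigma\to0$ by \eqref{contra}, and $\Pi=W_\infty$ is an orthogonal projection. It commutes with $G_\infty$, and $G_\infty=I$ on $\ker\Pi$.

\smallskip
\emph{The projection $\Pi$ commutes with each $P_j$.} Since $\|\Xi-\Pi\Xi\|\to0$, for each fixed $v\in\ran(\Pi Q_j)$ the function $\langle v,\Xi\rangle$ is within $o(1)$ of a linear function of $U_j$. Therefore
\[
\liminf\|E_j\Xi\|^2\ge\rank(\Pi Q_j)=\rank(\Pi P_j)\ge\tr(\Pi P_j).
\]
Now $\|\Xi\|^2\to\sum_jp_j\tr(\Pi P_j)$ and $\rho(\Xi)<0$, so the last inequality is an equality for every $j$. This means that $\Pi P_j\Pi$ is a projection, that is, $\Pi$ commutes with $P_j$. Consequently $\Pi$ commutes with $Q_j$, and $Q_j(I-\Pi)=P_j(I-\Pi)$.

\smallskip
\emph{The expansion to first order in $\sigma$.} Let $\mathsf{b}$ and $\mathsf{s}$ be the sets of indices with $w_a\to1$ and $w_a\to0$ respectively. Eventually
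\[
\sum_{a\in\mathsf{b}}(1-w_a)+\sum_{a\in\mathsf{s}}w_a\le2\sigma.
\]
Let $\mathcal{R}$ be the orthogonal projection of $L^2(\nu)$ onto the complement of the span of $\{\xi_a:a\in\mathsf{b}\}$, acting componentwise. Then $\|\mathcal{R}\Xi\|^2\le2\sigma$, and
\[
\beta^2\ge\|\mathcal{R}\Phi\|^2-\sum_{a\in\mathsf{s}}w_a\Big|\int\xi_a\Phi\dd\nu\Big|^2\ge\tfrac12\|\mathcal{R}\Phi\|^2.
\]
For a fixed matrix $M$, write $Y\simeq M$ if $Y=(M+M')\Xi+Y'$, where $M'$ is a constant matrix tending to $0$ and $\|Y'\|=O(\beta)$. The last display and $\|\Phi\|\to0$ show that $\Phi\simeq0$. Hence $U_j\simeq Q_j$.

Fix $j$, and let $v_1,\dots,v_k$ be an orthonormal basis of $\ran(Q_j\Pi)$, so that $k=\tr(P_j\Pi)$. The functions $\langle v_l,U_j\rangle\simeq v_l^*$ have Gram matrix tending to the identity. The Gram--Schmidt process turns them into orthonormal functions $y_l$ of $B_j$ with $y_l\simeq v_l^*$. Since $\langle v_l,e_a\rangle\to0$ for $a\in\mathsf{s}$, we have $\|\mathcal{R}y_l\|^2\le o(\sigma)+O(\beta^2)$. For $a\in\mathsf{b}$ we have $\sum_l(\int y_l\xi_a\dd\nu)^2\to|Q_je_a^\infty|^2$. Thus the projection $\Xi'$ of $\Xi$ onto the span of the $y_l$ satisfies
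\begin{align}
\|\Xi'\|^2&\ge\sum_l\Big(1-\|\mathcal{R}y_l\|^2-\sum_{a\in\mathsf{b}}(1-w_a)\Big(\int y_l\xi_a\dd\nu\Big)^2\Big)\notag\\
&\ge\tr(P_j\Pi)-\sum_{a\in\mathsf{b}}(1-w_a)|P_je_a^\infty|^2-o(\sigma)-O(\beta^2).\label{big}
\end{align}
Here we used \eqref{QP} when $\gamma_a^\infty=1$. When $\gamma_a^\infty>1$ the factor $1-w_a$ is eventually zero.

Next let $Y$ be $(I-\Pi)U_j$ minus its projection onto the span of the $y_l$. The coefficients of that projection tend to $0$, because $\|(I-\Pi)U_j\|\to0$. So $Y\simeq P_j(I-\Pi)$. Let $\Xi''$ be the projection of $\Xi$ onto the span of the components of $Y$. Applying this projection to the relation $Y\simeq P_j(I-\Pi)$ gives
\[
\|Y\|\le(1+o(1))\|\Xi''\|+O(\beta).
\]
Applying $\mathcal{R}$ to it instead gives
\[
\|Y\|\ge\|\mathcal{R}Y\|\ge\Big(\sum_{a\in\mathsf{s}}w_a|P_je_a^\infty|^2\Big)^{1/2}-o(\sigma^{1/2})-O(\beta).
\]
It follows that
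\begin{equation}\label{small}
\|\Xi''\|^2\ge\sum_{a\in\mathsf{s}}w_a|P_je_a^\infty|^2-o(\sigma)-O(\beta\sigma^{1/2}).
\end{equation}

The two spans are orthogonal and consist of functions of $B_j$. Hence $\|E_j\Xi\|^2\ge\|\Xi'\|^2+\|\Xi''\|^2$. Add \eqref{big} and \eqref{small}, and sum with weights $p_j$. Since $\sum_jp_jP_j=I$, the main terms add up to
\[
\tr\Pi-\sum_{a\in\mathsf{b}}(1-w_a)+\sum_{a\in\mathsf{s}}w_a=\|\Xi\|^2.
\]
Therefore $\rho(\Xi)\ge-o(\sigma)-O(\beta\sigma^{1/2}+\beta^2)$. As $\beta\sigma^{1/2}+\beta^2\le2\delta(\sigma+\delta^{-2}\beta^2)$, this contradicts \eqref{contra}. \qed

\subsection*{Proof of Lemma \ref{l:exit}}
Here constants may depend on $A_0$. Let $s=A_0^{-1/2}$, so that $s\Gamma\le I$, and put $M=P_j+s(I-P_j)\Gamma P_j$. The function $ML_j^*(L_jZ+\Phi_j)$ depends only on $B_j$ and is within $C\delta$ of $MZ$ in $L^2(\nu)$. Hence
\[
\|E_jZ\|^2\ge2\tr(M\Gamma)-\tr(M\Gamma M^*)-C\delta\ge\tr(P_j\Gamma)+s|(I-P_j)\Gamma P_j|^2-C\delta.
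\]
Summing with weights $p_j$ gives $\rho(Z)\ge s\theta^2-C\delta$.

Let $Z'$ be $Z1_{\{|Z|\le t\}}$ minus its mean. Then $\|Z'\|_\infty\le2t$ and $\|Z-Z'\|\le C/t$. So $\rho(Z')\ge s\theta^2/2$ for small $\delta$ and a suitable $t$. By \eqref{soft}, a soft splitting along $Z'$ with a small enough step size has gain at least some $c_*>0$, depending only on $\theta$, $A_0$ and the datum. No splitting can have gain greater than $\F^*-\F(\nu)$. \qed

\section{The class $\mathcal{C}$ and the proof of Theorem \ref{t:dini}}\label{s:rest}

\subsection*{Proof of Theorem \ref{t:main} for $\mathcal{C}$}
As in \cite{BCW,CHV}, we travel along the fibres of $B_1,\dots,B_m$ in turn. After linear changes of variables, $x=(x_1,\dots,x_m)$ in blocks, $L_j$ deletes the $j$th block, and the datum is geometric. Up to the order of the blocks, $\Psi_j(x)=(B_j(x),x_j)$ has derivative $I+O(\delta)$. It is therefore a diffeomorphism of $\R^d$.

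Let $X^0$ have law $\nu$. Given $X^0,\dots,X^{j-1}$, sample $X^j$ from $\nu$ conditioned on $B_j(x)=B_j(X^{j-1})$. Every $X^j$ has law $\nu$. If $Y_j$ is the $j$th block of $X^j$, then $X^j=\Psi_j^{-1}(B_j(X^{j-1}),Y_j)$, and
\[
h(Y_j\,|\,X^0,Y_1,\dots,Y_{j-1})=h(\Psi_j(X^j))-h(\nu_j)=h(\nu)-h(\nu_j)+O(\delta).
\]
For fixed $X^0$, the map $(Y_1,\dots,Y_m)\mapsto X^m$ has derivative $I+O(\delta)$ on $\R^d$, so it too is a diffeomorphism. By the chain rule for entropy,
\[
h(\nu)\ge h(X^m\,|\,X^0)=\sum_j\big(h(\nu)-h(\nu_j)\big)+O(\delta).
\]
This says that $\F(\nu)\le O(\delta)$. \qed

\subsection*{Proof of Theorem \ref{t:dini}}
We may assume that $\omega(t)>0$ for $t>0$. Given $\bL'$ and a complete flag $V_1\subset\cdots\subset V_d$, let $n_{jk}$ be the number of singular values of $L_j'|_{V_k}$ which are at least $c_0$. If $c_0>0$ is small and $|\bL'-\bL|\le c_0$, then for every flag
\begin{itemize}
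\item $\sum_jp_jn_{jk}\ge k$ for all $k$;
\item $\sum_jp_jn_{jk}\ge k+c_0$ for all but at most $\ell-1$ values of $k<d$.
\end{itemize}
Indeed, this holds near each given flag by \eqref{dim} and the definition of $\ell$, and the space of flags is compact. Call $k$ \emph{strict} if the second inequality holds.

Let $\Omega$ be a small ball about $x_0$ on which $|\mathrm{d}\bB-\bL|\le c_0$. Let $\nu$ be a state whose support has diameter at most $s$, where $s\le\frac12$ and $\omega=\omega(s)\le1$. Let $\bL'$ be the value of $\mathrm{d}\bB$ at a point of the support. Then $\bB-\bL'$ is $\omega$-Lipschitz on the convex hull of the support. Let $\gamma_1\ge\cdots\ge\gamma_d$ be the eigenvalues of the covariance of $\nu$, with orthonormal eigenvectors $e_a$, and put $\gamma_{d+1}=0$. Use the flag in which $V_k$ is spanned by $e_1,\dots,e_k$.

Fix a small $c_1>0$. Let $k$ be the first index such that either $\gamma_{k+1}\le\omega^{2/\ell}\gamma_k$, or $k$ is strict and $\gamma_{k+1}\le c_1\gamma_k$. Then
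\begin{equation}\label{gap}
\gamma_k\ge c_1^d\,\omega^{2(\ell-1)/\ell}\gamma_1.
\end{equation}
Put $\xi_a=\gamma_a^{-1/2}\langle x-\bar x,e_a\rangle$ and $\Xi=(\xi_1,\dots,\xi_k,0,\dots,0)$. Let $\Pi$ be the orthogonal projection onto $V_k$.

There is a space of vectors $z$, of dimension $n_{jk}$, for which $\|\langle z,L_j'\Pi(x-\bar x)\rangle\|^2\ge c_0^2\gamma_k|z|^2$. The squared distance from this function to $\langle z,B_j-\int B_j\dd\nu\rangle$ is at most $C(\gamma_{k+1}+\omega^2\gamma_1)|z|^2$. Now $\|E_j\Xi\|^2$ is the trace of the compression of $E_j$ to the span of $\xi_1,\dots,\xi_k$. Hence
\[
\|E_j\Xi\|^2\ge n_{jk}-C(\gamma_{k+1}+\omega^2\gamma_1)/\gamma_k.
\]
If $c_1$ is small enough, this and \eqref{gap} give $\rho(\Xi)\ge-C\omega^{2/\ell}$ in either case. By \eqref{cov}, the soft splitting along $\Xi$ multiplies the expected variance by at most $1-\tau/d$.

Repeat this $\lceil4d\tau^{-1}\log(1/s)\rceil$ times, with $s$ fixed, stopping early if the variance falls below $s^6$. By \eqref{gap} the functions $\Xi$ are bounded independently of $\tau$. The final variance has expectation at most $2s^6$. Apply \eqref{cubes} with $s^2$ in place of $s$, use \eqref{soft}, and let $\tau\to0$. We obtain
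\[
\F^*(s)\le\F^*(s^2)+C\omega(s)^{2/\ell}\log(1/s)+Cs.
\]
The middle term is at most $C\int_s^{\sqrt s}\omega(t)^{2/\ell}\dd t/t$. Iteration and Lemma \ref{l:base} therefore give
\[
\F^*(s)\le\sup_{x\in\Omega}\log\BL(\mathrm{d}\bB(x),\bp)+C\int_0^{\sqrt s}\omega(t)^{2/\ell}\,\frac{\mathrm{d}t}t+Cs,
\]
with $C$ depending only on the datum. Take $s=\diam\Omega$ small, and use the continuity of $\BL(\cdot,\bp)$. \qed

\section{Applications}\label{s:app}

\subsection{Singular convolutions on $C^1$ submanifolds}
Let $\Sigma_j:\R^{d_j}\to\R^n$ be $C^1$ near the origin, and let $g_j\,\mathrm{d}\sigma_j$ denote the image of $g_j(y)\,\mathrm{d}y$ under $\Sigma_j$. Put $F(y_1,\dots,y_m)=\sum_j\Sigma_j(y_j)$, and suppose that $\mathrm{d}F(0)$ is surjective with kernel $H$. Estimates of the following kind were proved for $C^{1,\beta}$ hypersurfaces in \cite{BHT,BB} and for $C^2$ submanifolds in \cite{BBBCF}.

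\begin{corollary}
Suppose that the coordinate projections $L_j:H\to\R^{d_j}$, with exponents $p_j$, form a datum in $\mathcal{G}\cup\mathcal{C}$. Then
\[
\|g_1\,\mathrm{d}\sigma_1*\cdots*g_m\,\mathrm{d}\sigma_m\|_{L^\infty(\R^n)}\le C\prod_{j=1}^m\|g_j\|_{L^{1/p_j}}
\]
for all $g_j$ supported in a sufficiently small neighbourhood of the origin.
\end{corollary}

\begin{proof}
If $P_H$ is the orthogonal projection onto $H$, then $y\mapsto(P_Hy,F(y))$ is a local $C^1$ diffeomorphism. Write its inverse as $(x,z)\mapsto\bB^z(x)$. Near $(0,F(0))$, the derivative of $\bB^z$ in $x$ is within $\delta$ of $\bL$. The density of the convolution at $z$ is bounded by $C\int_U\prod_j|g_j(B_j^z(x))|\dd x$, where $U$ is a small ball in $H$. Theorem \ref{t:main} bounds this uniformly in $z$.
\end{proof}

\subsection{A counting inequality}
For finite sets there is no loss at all.

\begin{corollary}
If $(\bL,\bp)\in\mathcal{G}\cup\mathcal{C}$ and $\Lip(\bB-\bL)$ is sufficiently small in terms of the datum, then every finite set $S\subset\R^d$ satisfies
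\[
\#S\le\prod_{j=1}^m\big(\#B_j(S)\big)^{p_j}.
\]
\end{corollary}

\begin{proof}
Take $\delta$ from Theorem \ref{t:main} with $\varepsilon=1$, and suppose that $\phi=\bB-\bL$ has $\Lip\phi\le\delta/2$. For $x_0,\dots,x_{n-1}\in S$, define $\tilde\phi$ to equal $\sum_it^i\phi(x_i)$ on the ball of radius $t^n$ about $\sum_it^ix_i$. Comparing two sequences at the first place where they differ shows that, for $t$ small independently of $n$, these balls are disjoint and $\Lip\tilde\phi\le\delta$. Extend $\tilde\phi$ to $\R^d$ by Kirszbraun's theorem.

The map $L_j+\tilde\phi_j$ sends the union of the balls into at most $(\#B_j(S))^n$ balls of radius $Ct^n$. Let $f_j$ be the indicator function of their union. Since $\sum_jp_jd_j=d$, Theorem \ref{t:main} gives $(\#S)^n\le C\prod_j(\#B_j(S))^{np_j}$. Take $n$th roots and let $n\to\infty$.
\end{proof}

\end{document}
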